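\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,proof,stmaryrd}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Linc}{\mathrm{Linc}^-}
\newcommand{\LincD}{\mathrm{Linc}^{\Delta}}
\newcommand{\D}{\mathcal D}
\newcommand{\imp}{\supset}
\newcommand{\Lf}[1]{{#1}\mathcal L}
\newcommand{\Rt}[1]{{#1}\mathcal R}
\newcommand{\IL}{\mathrm I\mathcal L}
\newcommand{\IR}{\mathrm I\mathcal R}
\newcommand{\CIL}{\mathrm{CI}\mathcal L}
\newcommand{\CIR}{\mathrm{CI}\mathcal R}
\newcommand{\comp}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hyp}{\mathsf{hyp}}
\newcommand{\inj}{\mathsf{in}}
\newcommand{\pack}{\mathsf{pack}}
\newcommand{\app}{\mathsf{arg}}
\newcommand{\proj}{\mathsf{proj}}
\newcommand{\iter}{\mathsf{iter}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\map}{\mathsf{map}}
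\newcommand{\start}{\mathsf{start}}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\MAX}{\mathrm{MAX}}
\newcommand{\MIN}{\mathrm{MIN}}
\newcommand{\Imp}{\mathrm{Imp}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\nat}{\mathit{nat}}
\newcommand{\num}{\mathrm{num}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\red}{\mathit{red}}
\newcommand{\arr}{\mathit{arr}}
\newcommand{\eps}{\varepsilon}

\title{Cut Elimination for Induction and Co-induction\\ beyond Stratification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tiu and Momigliano proved cut elimination for an intuitionistic logic with free equality, induction and co-induction. We extend their theorem to a logic that also has the $\nabla$-quantifier, nominal abstraction, and recursive predicates that may depend negatively on themselves. Stratification is replaced by a weaker condition, \emph{stability}: there is no infinite sequence of atoms, each of which has an instance that depends on the next both positively and negatively. Among conditions on the signed pattern of recursive calls, stability is necessary as well as sufficient. We also settle the cut elimination problem for Tiu's ground stratified definitions. Cut elimination fails for them, already with first-order terms and induction on natural numbers. It holds again, for the whole logic, once derivations may use infinite descent on terms. In particular, the logic of the Abella prover remains consistent under ground stratification, with co-induction and nominal abstraction included.
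\end{abstract}

\section{Introduction}

Logics of definitions are used to reason about rule-based specifications, such as type systems and operational semantics. Judgments become defined predicates, binders become $\lambda$-abstractions, and case analysis is carried out by unification. The basic result about such a logic is cut elimination. McDowell and Miller~\cite{MM} proved it in the presence of induction on natural numbers, and Tiu and Momigliano~\cite{TM} proved it for $\Linc$, which has general inductive and co-inductive definitions. Gacek, Miller and Nadathur~\cite{GMN} extended the latter theorem to the logic $\mathcal G$ of the Abella prover, which adds the $\nabla$-quantifier and nominal abstraction.

None of these theorems allows a predicate that can be unfolded on both sides of a sequent to depend negatively on itself. This excludes clauses as simple as
\[
\ev\,(s\,x)\triangleq \ev\,x\imp\bot,
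\qquad
\red\,(\arr\,a\,b)\,m\triangleq\forall n.\ \red\,a\,n\imp\red\,b\,(\mathit{app}\,m\,n),
\]
the second of which is the pattern of a logical relation. To admit them, Tiu~\cite{Tiu} introduced \emph{ground stratification}, which assigns levels to ground atoms instead of predicate symbols. For the resulting logic LD he proved consistency and a partial cut elimination theorem, giving head normal forms. Consistency was extended to inductive definitions by Guermond and Nadathur~\cite{GN25} and to $\nabla$ by Guermond~\cite{Gue}; see also~\cite{GN26}. Two problems were left in~\cite{GN25,Gue}. One is full cut elimination, a proof of which is described in~\cite{GN25} as elusive. The other is the addition of co-induction and nominal abstraction, which is needed to justify such definitions in Abella.

We address both problems in a logic, $\LincD$, that has all of these features. Our results are the following.
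\begin{itemize}
\item Cut elimination holds for every \emph{stable} definition (Theorem~\ref{thm:main}(1)). This contains the theorems for $\Linc$ and $\mathcal G$. It also covers $\ev$, recursion that is positive but not strictly positive, and mutual recursion among recursive, inductive and co-inductive predicates.
\item Stability is the exact condition. All definitions with a given signed pattern of recursive calls admit cut elimination if and only if the pattern is stable (Theorem~\ref{thm:exact}). The pattern of $\red$ is not stable.
\item Ground stratification does not imply cut elimination, in $\LincD$ or in the logics of~\cite{Tiu,GN25,Gue} (Theorem~\ref{thm:counter}). The reason is that cuts on recursively defined predicates can prove that terms are well-founded.
\item This is the only obstruction. Under a condition weaker than ground stratification, cut elimination holds for derivations that may use infinite descent on terms, and the logic is consistent (Theorem~\ref{thm:main}(2),(3)).
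\end{itemize}

The positive results come from one reduction procedure and one reducibility argument. The usual difficulty is that unification instantiates eigenvariables, so that no measure on open atoms decreases under unfolding. We therefore do not look for a single interpretation that works for a whole derivation. Given an infinite run of the procedure, we pass to the limit of the substitutions made along it. Over that limit we construct reducibility candidates, and they show that the run cannot exist.

Section~\ref{sec:logic} presents the logic and the conditions on definitions. Section~\ref{sec:inst} sets up limits of substitutions and delayed instantiation of derivations. Section~\ref{sec:ce} proves cut elimination, and Section~\ref{sec:fail} proves the negative results. Section~\ref{sec:rel} discusses related work.

\section{The Logic $\LincD$}\label{sec:logic}

\subsection{Formulas and rules}

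Terms are simply typed $\lambda$-terms modulo $\alpha\beta\eta$ whose types do not contain the type of formulas. They are built from constants, eigenvariables and \emph{nominal constants}. A type has either no nominal constants or infinitely many, and $\nabla$ is used only at types of the second kind. A \emph{signature} $\Sigma$ is a finite set of eigenvariables. An expression is \emph{ground} if it lies over the empty signature, and \emph{closed} if in addition it has no nominal constants. Formulas are given by
\[
F::=\top\mid\bot\mid F\land F\mid F\lor F\mid F\imp F\mid\forall x.F\mid\exists x.F\mid\nabla x.F\mid[s\unrhd t]F\mid p\,\vec t\mid X\,\vec t,
\]
where $p$ is a predicate symbol and $X$ is a \emph{parameter}. The nominal abstraction $s\unrhd t$ of~\cite{GMN} \emph{holds} if $s$ is $\lambda c_1\ldots c_n.t$ for distinct nominal constants $c_i$. For $n=0$ it is written $s=t$. The \emph{guarded formula} $[s\unrhd t]F$ means ``$s\unrhd t$ and $F$''. Guards will let us express clause heads without changing the dependencies between atoms.

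As in $\mathcal G$, the scope of a nominal constant is a single formula. We thus identify formulas that differ by a permutation of nominal constants, and we do the same for substitutions. A substitution $\theta:\Sigma\to\Sigma'$ sends each variable of $\Sigma$ to a term over $\Sigma'$. The instance $F\theta$ and the composite $\theta\rho$ are computed on representatives that share no nominal constant. Composition is associative, $(F\theta)\rho=F(\theta\rho)$, and a guard that holds still holds after substitution. We regard a tuple of arguments as a substitution $\tau:\vec y\to\Sigma$, and write $p\tau$ for the corresponding atom.

A \emph{definition} $\D$ gives at most one clause $p\,\vec y\triangleq B\,X\,\vec y$ for each predicate $p$. Here $B$ is closed and has no parameters, and $X$ is a formal variable that marks recursive positions. The term $B$ may mention any predicate symbol, including $p$. A defined predicate is declared \emph{recursive}, \emph{inductive} or \emph{co-inductive}. Those of the last two kinds come in two styles.
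\begin{itemize}
\item A \emph{parametric} predicate has the rules of $\Linc$ and its own infinite supply of parameters. There is no condition on $B$.
\item A \emph{positive} predicate can be unfolded, as in $\mathcal G$. Each occurrence of $X$ in its clause must lie to the left of an even number of implications.
\end{itemize}

To treat the connectives uniformly, we classify most formulas as sums or products and list their \emph{components}:
\begin{center}
\begin{tabular}{lll}
sum & product & components\\\hline
$\bot$ & $\top$ & none\\
$A_1\lor A_2$ & $A_1\land A_2$ & $A_1$ and $A_2$\\
$\exists x.A$ & $\forall x.A$ & all $A[t/x]$\\
$\nabla x.A$ & & $A[a/x]$, with $a$ nominal and not in $A$\\
$[G]A$ & & $A$ if $G$ holds, and none otherwise\\
$p\tau$, recursive or positive inductive & $p\tau$, positive co-inductive & $B\,p\,\tau$\\
$X\tau$, inductive parameter & $X\tau$, co-inductive parameter & $B\,X\,\tau$
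\end{tabular}
\end{center}
In the third row $t$ may share nominal constants with $A$. We write $F\comp_iA$ if $A$ is a component of $F$. The index $i$ is $2$ for the right component of $\land$ and $\lor$, and $1$ otherwise.

A sum or product $F$ over $\Sigma$ also has \emph{cases} $(\rho,i,A)$, where $\rho:\Sigma\to\Sigma_\rho$ and $F\rho\comp_iA$.
\begin{itemize}
\item $\forall x.A$ and $\exists x.A$ have one case $(\rho,1,A[h\,\vec c/x])$. Here $h$ is a new variable, $\rho$ is the inclusion of $\Sigma$ in $\Sigma,h$, and $\vec c$ lists the nominal constants of $A$.
\item The cases of a guarded formula $F$ are all $(\rho,1,A)$ with $F\rho\comp_1A$.
\item For any other $F$ the cases are the $(\id,i,A)$ with $F\comp_iA$.
\end{itemize}

\begin{lemma}\label{lm:comp}
\textup{(a)} If $F\comp_iA$ then $F\theta\comp_iA\theta$.

\textup{(b)} If $F\theta\comp_iA'$, then there are a case $(\rho,i,A)$ of $F$ and a substitution $\theta'$ with $\theta=\rho\theta'$ and $A'=A\theta'$.

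\textup{(c)} A replacement $\xi$ of parameters (or of the formal variable) by closed predicates commutes with substitution. If $F$ is a sum or product not headed by a parameter, then the $i$-th components of $F\xi$ are exactly the $A\xi$ with $F\comp_iA$.
\end{lemma}
\begin{proof}
For (a), choose the nominal constants of $\theta$ apart from those of $F$ and $A$. In (b), for a guarded formula take $\rho=\theta$. For $\forall x.A_0$ or $\exists x.A_0$, choose $\theta$ apart from $\vec c$, write $A'=(A_0\theta)[t/x]$, and let $\theta'$ extend $\theta$ by $h\mapsto\lambda\vec c.t$. In the other cases take $\theta'=\theta$. Part (c) holds because the replacing predicates are closed and clauses contain no parameters.
\end{proof}

\begin{figure}[t]
\[
\infer[\mathit{init}]{C\vdash C}{}\qquad
\infer[\Lf{\mathrm c}]{\Gamma,A\vdash C}{\Gamma,A,A\vdash C}\qquad
\infer[\Lf{\mathrm w}]{\Gamma,A\vdash C}{\Gamma\vdash C}\qquad
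\infer[\mathit{cut}]{\Gamma\vdash C}{\Gamma\vdash A&\Gamma,A\vdash C}
\]
\[
\infer[\Lf{\imp}]{\Gamma,A\imp A'\vdash C}{\Gamma\vdash A&\Gamma,A'\vdash C}\qquad
\infer[\Rt{\imp}]{\Gamma\vdash A\imp A'}{\Gamma,A\vdash A'}
\]
\[
\infer[\Lf{+}]{\Gamma,F\vdash C}{\{\Sigma_\rho;\Gamma\rho,A\vdash C\rho\}_{(\rho,i,A)}}\quad
\infer[\Rt{+}]{\Gamma\vdash F}{\Gamma\vdash A}\quad
\infer[\Lf{\times}]{\Gamma,F\vdash C}{\Gamma,A\vdash C}\quad
\infer[\Rt{\times}]{\Gamma\vdash F}{\{\Sigma_\rho;\Gamma\rho\vdash A\}_{(\rho,i,A)}}
\]
\[
\infer[\IL]{\Gamma,p\tau\vdash C}{\vec y;B\,S\,\vec y\vdash S\,\vec y&\Gamma,S\tau\vdash C}\qquad
\infer[\IR]{\Gamma\vdash p\tau}{\Gamma\vdash B\,X\,\tau}
\]
\[
\infer[\CIL]{\Gamma,p\tau\vdash C}{\Gamma,B\,X\,\tau\vdash C}\qquad
\infer[\CIR]{\Gamma\vdash p\tau}{\Gamma\vdash S\tau&\vec y;S\,\vec y\vdash B\,S\,\vec y}
\]
\caption{The rules of $\LincD$. A signature is shown only where it differs from that of the conclusion.}\label{fig:rules}
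\end{figure}

Sequents have the form $\Sigma;\Gamma\vdash C$, with $\Gamma$ a multiset. The rules are in Figure~\ref{fig:rules}. The $+$ rules are for sums and the $\times$ rules for products. In $\Rt+$ and $\Lf\times$ we require $F\comp_iA$. The rules $\Lf+$ and $\Rt\times$ have one premise for each case of $F$, and do not apply to atoms headed by a parameter. The rule $\IL$ applies to every inductive predicate and $\CIR$ to every co-inductive one. Their \emph{invariant} $S$ is closed but may contain parameters, and their premise over $\vec y$ is the \emph{step sequent} for $S$. The rules $\IR$ and $\CIL$ apply to parametric inductive and co-inductive predicates respectively, and $X$ is a parameter of $p$ that does not occur in the conclusion.

A \emph{pre-derivation} is any tree of inferences, and a \emph{derivation} is a well-founded one. Derivability is closed under substitution, by induction on derivations using Lemma~\ref{lm:comp}.

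The logic $\Linc$ is the fragment with no nominal constants, only parametric predicates, and guards only in the form $[s=t]\top$. Its multicut is an iterated cut, its rules for parameters are instances of $\Rt+$ and $\Lf\times$, and its convention that types are non-empty corresponds to having a ground term of each type. Likewise $\mathcal G$ is, up to the presentation of structural rules, the fragment with no parametric predicates and guards only in the form $[s\unrhd t]\top$. The clauses $p\,\vec t_j\triangleq A_j$ with variables $\vec z_j$ used in~\cite{Tiu,GN25,Gue} are read as one clause, with body
\[
\textstyle\bigvee_j\exists\vec z_j.\,[y_1=t_{j1}]\cdots[y_k=t_{jk}]\,A_j .
\]

\subsection{Conditions on definitions}

An atom \emph{occurs} positively in itself. The atoms occurring in a non-atomic sum or product are those occurring in its components, with the same sign. The atoms occurring in $A\imp A'$ are those of $A'$, with the same sign, and those of $A$, with the opposite sign.

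The \emph{body} of $p\tau$ is $B\,X\,\tau$ if $p$ is parametric, and $B\,p\,\tau$ otherwise. We say that $p\tau$ \emph{calls} $A$ with sign $\eps$, written $p\tau\to^\eps A$, if $A$ is headed by a predicate symbol and occurs with sign $\eps$ in the body of $p\tau$. For parametric $p$ we also put $p\tau\to^+p\tau'$ for all $\tau,\tau'$ over the same signature. Calls are preserved by substitution, by Lemma~\ref{lm:comp}(a).

In any graph with signed edges, write $A\Rightarrow^\eps A'$ if there is a path from $A$ to $A'$, possibly empty, whose signs have product $\eps$. Write $A\gg A'$ if both $A\Rightarrow^+A'$ and $A\Rightarrow^-A'$.

\begin{definition}
A definition is \emph{stable} if there is no infinite sequence of atoms $A_n$ and substitutions $\theta_n$ with $A_n\theta_n\gg A_{n+1}$ for all $n$. It is \emph{ground order-consistent} if there is no infinite sequence $A_0\gg A_1\gg\cdots$ of ground atoms.
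\end{definition}

The second condition is Sato's order-consistency~\cite{Sato,Fages}, taken from logic programming. It follows from stability. It also follows from \emph{ground stratification}, which asks for ordinal levels on ground atoms that do not increase along positive calls and decrease along negative ones. With the reading of clauses given above, the definitions allowed in~\cite{Tiu,GN25,Gue} are ground stratified.

The definitions of $\Linc$ and $\mathcal G$ are stable, because in those logics a path containing a negative call leads to a strictly lower predicate symbol. The definition of $\ev$ is stable too. All paths from $\ev\,u$ to $\ev\,u'$ have the same length, so $\gg$ is empty.

\subsection{Infinite descent}

Every premise other than a step sequent has a \emph{link}, which is a substitution from the signature of the conclusion to its own. The link is $\rho$ in $\Lf+$ and $\Rt\times$, and the identity elsewhere. An infinite branch thus gives a \emph{linked sequence}: signatures $\Sigma_0,\Sigma_1,\ldots$, in which each step either has a link $\rho_n:\Sigma_n\to\Sigma_{n+1}$ or is unlinked. A \emph{ground solution} is a sequence of ground substitutions $\gamma_n$ for $\Sigma_n$ such that $\gamma_n=\rho_n\gamma_{n+1}$ at every linked step.

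\begin{definition}
A \emph{derivation by descent} is a pre-derivation in which no infinite branch has a ground solution.
\end{definition}

Every derivation is one. The typical new example has a branch that instantiates $x_0:=s\,x_1$, $x_1:=s\,x_2$, and so on forever.

\section{Instantiation of eigenvariables and parameters}\label{sec:inst}

\subsection{Limits of substitutions}

A \emph{tower} $T$ is an infinite sequence of substitutions $\Sigma^0\to\Sigma^1\to\cdots$. A \emph{point} of a signature $\Sigma$ is a substitution $\Sigma\to\Sigma^n$, where two such substitutions are identified if they become equal at a later stage of $T$. A \emph{$T$-atom} is an atom over some $\Sigma^n$, headed by a predicate symbol, under the same identification. One $T$-atom calls another if it does so for some representatives.

For $\theta:\Sigma\to\Sigma'$ and a point $\gamma'$ of $\Sigma'$, the composite $\theta\gamma'$ is a point of $\Sigma$. For an atom $A$ over $\Sigma$ and a point $\gamma$ of $\Sigma$, we get a $T$-atom $A\gamma$, and $(A\theta)\gamma'=A(\theta\gamma')$.

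A \emph{solution in $T$} of a linked sequence is defined like a ground solution, with points in place of ground substitutions. A \emph{$T$-derivation} is a pre-derivation in which no infinite branch has a solution in $T$. We call $T$ \emph{good} if there is no infinite $\gg$-sequence of $T$-atoms.

For the tower $T_0$ all of whose signatures are empty, points are ground substitutions and $T_0$-derivations are derivations by descent. This tower is good exactly when $\D$ is ground order-consistent.

\begin{lemma}\label{lm:tower}
\textup{(a)} If $\D$ is stable then every tower is good. \textup{(b)} Every linked sequence has a solution in some tower.
\end{lemma}
\begin{proof}
(a) Suppose $a_0\gg a_1\gg\cdots$, and let $A_n$ represent $a_n$. The two paths from $a_n$ to $a_{n+1}$ involve finitely many calls and identifications, and calls are preserved by substitution. So at some later stage both are paths from an instance $A_n\theta_n$ to one representative $A_{n+1}$ of $a_{n+1}$. Continuing in this way contradicts stability.

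(b) Put $\Sigma^n=\Sigma_n\uplus E_n$, starting with $E_0=\emptyset$. At a linked step take $E_{n+1}=E_n$ and extend $\rho_n$ by the identity. At an unlinked step take $E_{n+1}=\Sigma^n$ and use the inclusion. The inclusions $\Sigma_n\to\Sigma^n$ form a solution.
\end{proof}

\subsection{Delayed instantiation}

The reduction procedure never substitutes into a pre-derivation. It records pending instantiations alongside it.

Witnesses and assignments are defined together, inductively. A \emph{witness} for an inductive or co-inductive predicate $p$ is either a parameter of $p$ or a triple $(S,\Psi,\xi)$, where $\Psi$ is a pre-derivation of the step sequent for $S$ and $\xi$ is an assignment. An \emph{assignment} sends each parameter to a witness for the same predicate, and moves only finitely many parameters. Put $|Y|=Y$ and $|(S,\Psi,\xi)|=S\xi$, where $\xi$ acts on formulas by replacing each $X$ with $|\xi(X)|$.

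Over a \emph{context} $(\Sigma;\Delta)$, with $\Delta$ a multiset of formulas, we define \emph{values} $v:F$ and \emph{frames} $f:F\leadsto F'$. The formulas are part of the data. The values are:
\begin{itemize}
\item $\hyp:F$, for $F\in\Delta$;
\item \emph{closures} $\langle\Pi,\theta,\xi,e\rangle:C\theta\xi$, where $\Pi$ is a pre-derivation of $\Sigma_0;\Gamma\vdash C$, $\theta:\Sigma_0\to\Sigma$, $\xi$ is an assignment, and $e$ gives each occurrence $A$ in $\Gamma$ a value $e(A):A\theta\xi$;
\item $\inj_i(v):F$, for a sum $F\comp_iA$ and $v:A$;
\item $\pack(K,v):p\tau$, for co-inductive $p$, a triple $K$ for $p$, and $v:|K|\tau$;
\item $v\cdot f:F'$, for $v:F$ and $f:F\leadsto F'$.
\end{itemize}
The frames are:
\begin{itemize}
\item $\app(v):(A\imp A')\leadsto A'$, for $v:A$;
\item $\proj_i:F\leadsto A$, for a product $F\comp_iA$;
\item $\iter(K):p\tau\leadsto|K|\tau$, for inductive $p$ and a triple $K$ for $p$;
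\item $\match(c):F\theta\xi\leadsto C\theta\xi$, for a closure $c$ as above in which $\Pi$ ends with $\Lf+$ or $\CIL$ on $F$.
\end{itemize}
A \emph{stack} $\pi$ is a composable list $f_1::\cdots::f_n::\nil$ of frames. The empty stack $\nil$ leads from any formula to itself.

Suppose $\rho:\Sigma\to\Sigma'$ and every member of $\Delta\rho$ belongs to $\Delta'$. Then $\rho$ carries values and stacks from $(\Sigma;\Delta)$ to $(\Sigma';\Delta')$. It acts on their formulas, it sends $\langle\Pi,\theta,\xi,e\rangle$ to $\langle\Pi,\theta\rho,\xi,e\rho\rangle$, and it leaves witnesses unchanged. This action respects composition.

A witness $K$ can be applied to a value:
\[
K(\tau,v)=\begin{cases}
\langle\Psi,\tau,\xi,v\rangle&\text{if }K=(S,\Psi,\xi),\\
\inj_1(v)&\text{if $K$ is an inductive parameter},\\
v\cdot\proj_1&\text{if $K$ is a co-inductive parameter}.
\end{cases}
\]
This turns a value of $B\,|K|\,\tau$ into one of $|K|\tau$ in the inductive case, and conversely in the co-inductive case.

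Finally, let $K=(S,\Psi,\xi)$ be a witness for a positive predicate $p$. Let $(P,Q)$ be $(p,S)$ if $p$ is inductive and $(S,p)$ otherwise. For a parameter-free formula $F$ in which the formal variable $X$ is positive, we define a pre-derivation of $F[P/X]\vdash F[Q/X]$. If $X$ is negative we define one of the converse sequent. The definition is by recursion on the number of connectives.
\begin{itemize}
\item For $F=X\tau$, apply $\IL$ or $\CIR$ to $\Psi$ and $\mathit{init}$. For other atoms use $\mathit{init}$.
\item For an implication, reading upwards, use $\Rt\imp$, then $\Lf\imp$ and weakening.
\item For a sum use $\Lf+$ and then $\Rt+$ in each premise. For a product use $\Rt\times$ and then $\Lf\times$. Lemma~\ref{lm:comp}(c) provides the matching components.
\end{itemize}
Let $M$ be the result for $F=B\,X\,\vec y$, and put $\map_K(\tau,v)=\langle M,\tau,\xi,v\rangle$.

\section{Cut elimination for $\LincD$}\label{sec:ce}

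\subsection{Cut reduction}

A \emph{state} over $(\Sigma;\Delta)$ is a pair $v\star\pi$ with $v:F$ and $\pi$ a stack from $F$ to some formula $G$. It \emph{stands for} the sequent $\Sigma;\Delta\vdash G$. A state either makes a \emph{silent} step, which keeps the context and the sequent, or \emph{emits} a cut-free inference and continues with one state for each premise.

We need some notation for a closure $c=\langle\Pi,\theta,\xi,e\rangle$ whose last rule has principal formula $F$.
\begin{itemize}
\item $c_k$ is the closure of the $k$-th premise, with the same $\theta$ and $\xi$ and with values inherited from $e$. If that premise has a new formula on the left, $c_k[v]$ gives it the value $v$.
\item For $\IR$ and $\CIL$ with new parameter $X$, $c^K$ is $c_1$ with $\xi$ replaced by $\xi[X\mapsto K]$.
\item For $\Rt\times$ and $\Lf+$, suppose $F\theta\xi\comp_iA'$. By Lemma~\ref{lm:comp}(b),(c) we can choose a case $(\rho,i,A)$ of $F$ and $\theta'$ with $\theta=\rho\theta'$ and $A'=A\theta'\xi$. Then $c_{i,A'}$ is the closure of the premise for that case, with substitution $\theta'$.
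\end{itemize}
All such choices are fixed once, arbitrarily.

\paragraph{Administrative steps.} These are $v\cdot f\star\pi\to v\star f::\pi$, and $c\star\pi\to v\star\pi$ where $v$ is determined by the last rule of $c$:
\[
\begin{array}{ll@{\qquad}ll}
\mathit{init}: & e(C) & \Lf{\mathrm c},\Lf{\mathrm w}: & c_1\\
\mathit{cut}: & c_2[c_1] & \Lf\imp: & c_2[e(F)\cdot\app(c_1)]\\
\Rt+: & \inj_i(c_1) & \Lf\times: & c_1[e(F)\cdot\proj_i]\\
\Rt+\text{ on }X\tau: & \xi(X)(\tau\theta,c_1) & \Lf\times\text{ on }X\tau: & c_1[\xi(X)(\tau\theta,e(F))]\\
\CIR: & \pack((S,\Psi,\xi),c_1) & \IL: & c_2[e(F)\cdot\iter((S,\Psi,\xi))]\\
\Lf+,\CIL: & e(F)\cdot\match(c).
\end{array}
\]
Here $\Psi$ is the pre-derivation of the step sequent. On atoms headed by a parameter, the fourth row replaces the third.

\paragraph{Essential steps.} In (2) $A$ is the target of $\proj_i$, and in (3) it is the formula of $v$. In (4)--(7) the value on the left has formula $p\tau$.
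\begin{align}
c\star\app(v)::\pi&\to c_1[v]\star\pi&&\text{$c$ ends with $\Rt\imp$}\label{e:imp}\\
c\star\proj_i::\pi&\to c_{i,A}\star\pi&&\text{$c$ ends with $\Rt\times$}\label{e:prod}\\
\inj_i(v)\star\match(c)::\pi&\to c_{i,A}[v]\star\pi&&\text{$c$ ends with $\Lf+$}\label{e:sum}\\
c\star\iter(K)::\pi&\to K(\tau,c^K)\star\pi&&\text{$c$ ends with $\IR$}\label{e:ir}\\
\pack(K,v)\star\match(c)::\pi&\to c^K[K(\tau,v)]\star\pi&&\text{$c$ ends with $\CIL$}\label{e:cil}\\
\inj_1(v)\star\iter(K)::\pi&\to K(\tau,\map_K(\tau,v))\star\pi&&\text{$p$ is positive}\label{e:mu}\\
\pack(K,v)\star\proj_1::\pi&\to\map_K(\tau,K(\tau,v))\star\pi&&\text{$p$ is positive}\label{e:nu}
\end{align}
Administrative and essential steps are silent.

\paragraph{Emitting steps.} For a triple $K$, let $\start(K)$ be the state $K(\id,\hyp)\star\nil$ that stands for the step sequent for $|K|$. In the table, $Y$ is a new parameter, and $(\rho,i,A)$ ranges over the cases of the formula of the value on the left. Each successor lies over the context of its premise. Left rules keep their principal formula by means of $\Lf{\mathrm c}$.
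\[
\begin{array}{lll}
\text{state}&\text{emits}&\text{successors}\\\hline
\hyp\star\nil&\Lf{\mathrm w},\ \mathit{init}&\text{none}\\
\hyp\star\app(v)::\pi&\Lf\imp&v\star\nil,\quad\hyp\star\pi\\
\hyp\star\proj_i::\pi&\Lf\times&\hyp\star\pi\\
\hyp\star\iter(K)::\pi&\IL&\start(K),\quad\hyp\star\pi\\
\hyp\star\match(c)::\pi,\ c\text{ ending with }\Lf+&\Lf+&\inj_i(\hyp)\star(\match(c)::\pi)\rho\\
\hyp\star\match(c)::\pi,\ c\text{ ending with }\CIL&\CIL&c^Y[\hyp]\star\pi\\
c\star\nil,\ c\text{ ending with }\Rt\imp&\Rt\imp&c\star\app(\hyp)::\nil\\
c\star\nil,\ c\text{ ending with }\Rt\times&\Rt\times&c\rho\star\proj_i::\nil\\
c\star\nil,\ c\text{ ending with }\IR&\IR&c^Y\star\nil\\
\inj_i(v)\star\nil&\Rt+&v\star\nil\\
\pack(K,v)\star\nil&\CIR&v\star\nil,\quad\start(K)
\end{array}
\]
In the successors, $\hyp$ refers to the formula newly added on the left.

Exactly one step applies to each state, because the formula of a value determines which frames can follow it. A successor of an emitting step has the link of its premise, if there is one, and a silent step has the identity link. An infinite \emph{run}, that is, an infinite sequence of states each a successor of the previous one, therefore gives a linked sequence.

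\subsection{Normalizability}

From here to Lemma~\ref{lm:main} we fix a good tower $T$. A \emph{world} is a triple $w=(\Sigma,\Delta,\gamma)$, consisting of a context and a point of $\Sigma$. A \emph{morphism} $\rho:w\to w'$ is a substitution $\Sigma\to\Sigma'$ such that every member of $\Delta\rho$ belongs to $\Delta'$ and $\gamma=\rho\gamma'$.

\begin{definition}
A state is \emph{normalizable at $\gamma$} if no infinite run from it has a solution in $T$ that begins with $\gamma$. We write $v\perp_w\pi$ if the state $v\star\pi$ over the context of $w$ is normalizable at the point of $w$.
\end{definition}

Say that a point $\gamma'$ of a successor, or of a premise, is \emph{above} $\gamma$ if the step is unlinked or its link $\rho$ satisfies $\gamma=\rho\gamma'$. We shall use one fact repeatedly: a state is normalizable at $\gamma$ if each successor is normalizable at every point above $\gamma$.

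\subsection{Parametric reducibility}

\begin{definition}
A \emph{candidate} $R$ assigns to each world $w$ and each formula $F$ over its signature a set $R(w,F)$ of stacks from $F$, such that:
\begin{description}
\item[CR0] if $\pi\in R(w,F)$ and $\rho:w\to w'$, then $\pi\rho\in R(w',F\rho)$;
\item[CR1] $\nil\in R(w,F)$;
\item[CR2] if $\pi\in R(w,F)$ and $F$ belongs to the context of $w$, then $\hyp\perp_w\pi$.
\end{description}
The set $R^\perp(w,F)$ consists of the values $v:F$ such that $v\rho\perp_{w'}\pi$ for all $\rho:w\to w'$ and all $\pi\in R(w',F\rho)$.
\end{definition}

The sets $R^\perp(w,F)$ are preserved by morphisms, they contain $\hyp$ whenever it is available, and their members satisfy $v\perp_w\nil$. We omit $(w,F)$ when it is clear.

Candidates are closed under non-empty unions and intersections, and form a complete lattice. The least one, $\MIN$, contains only $\nil$. The greatest one, $\MAX$, contains each $\pi$ such that $\hyp\perp_{w'}\pi\rho$ for all $\rho:w\to w'$ for which this state exists.

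We define three operations on candidates. They are given at implications, products and sums respectively, and have the value $\{\nil\}$ at all other formulas.
\begin{align*}
\Imp(R_1,R_2)(w,A_1\imp A_2)&=\{\nil\}\cup\{\app(v)::\pi\mid v\in R_1^\perp(w,A_1),\ \pi\in R_2(w,A_2)\},\\
\Prod(R_1,R_2)(w,F)&=\{\nil\}\cup\{\proj_i::\pi\mid F\comp_iA,\ \pi\in R_i(w,A)\},\\
\Sum(R_1,R_2)(w,F)&=\{\pi\in\MAX(w,F)\mid\inj_i(v)\perp_{w'}\pi\rho\text{ whenever}\\
&\qquad\qquad\rho:w\to w',\ F\rho\comp_iA,\ v\in R_i^\perp(w',A)\}.
\end{align*}
The results are candidates. CR0 follows from Lemma~\ref{lm:comp}(a). CR2 for $\Imp$ and $\Prod$, and CR1 for $\Sum$, follow from the emitting steps for $\Lf\imp$, $\Lf\times$ and $\Rt+$. We write only one argument when the second is irrelevant.

Let $I$ be a candidate, and let $\Omega$ map parameters to candidates. We interpret each formula as a candidate $\sem F^I_\Omega$. Atoms headed by a predicate symbol are interpreted by $I$, and $X\tau$ by $\Omega(X)$. Each connective is interpreted by applying $\Imp$, $\Prod$ or $\Sum$ to the interpretations of its immediate subformulas. This interpretation ignores all terms, so $\sem{F\theta}^I_\Omega=\sem F^I_\Omega$.

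For a clause put $B^I(R)=\sem{B\,X\,\vec y}^I_{X\mapsto R}$, and for an invariant put $\sem S^I_\Omega=\sem{S\,\vec y}^I_\Omega$. Induction on $B$ gives
\[
\sem{B\,S\,\tau}^I_\Omega=B^I(\sem S^I_\Omega).
\]

\begin{lemma}[Locality]\label{lm:local}
Let $F$ be a formula over the signature of $w$ that has no parameters but may contain the formal variable $X$. Let $S$ be closed, and let $I,R,I',R'$ be candidates. For an atom $A$, let $V(w',A)$ be $R(w',A[S/X])$ if $A$ is headed by $X$, and $I(w',A)$ otherwise. Define $V'$ likewise from $I',R'$. Suppose that for all $\rho:w\to w'$ we have $V(w',A)\subseteq V'(w',A)$ when $A$ occurs positively in $F\rho$, and the reverse inclusion when it occurs negatively. Then
\[
\sem F^I_{X\mapsto R}(w,F[S/X])\subseteq\sem F^{I'}_{X\mapsto R'}(w,F[S/X]).
\]
\end{lemma}
\begin{proof}
By induction on the number of connectives. The hypothesis passes to $(w',F\rho)$ and from there to its components, or to the two sides of an implication. On the left of an implication, primed and unprimed data are exchanged. By Lemma~\ref{lm:comp}(c), each operation at $(w,F[S/X])$ consults its arguments only at these formulas, with $S$ put for $X$. Since $(\cdot)^\perp$ reverses inclusions, $\Prod$ and $\Sum$ are monotone, and $\Imp$ is antitone in its first argument and monotone in its second.
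\end{proof}

\begin{definition}
A witness $K$ for $p$ \emph{realizes} the candidate $R$, relative to $I$, if the following holds for all $w$, $\tau$ and $v$.
\begin{itemize}
\item For inductive $p$: if $v\in B^I(R)^\perp(w,B\,|K|\,\tau)$ then $K(\tau,v)\in R^\perp(w,|K|\tau)$.
\item For co-inductive $p$: if $v\in R^\perp(w,|K|\tau)$ then $K(\tau,v)\in B^I(R)^\perp(w,B\,|K|\,\tau)$.
\end{itemize}
\end{definition}

Every parameter $Y$ realizes $\MAX$. If $Y$ is inductive, the only stack from $Y\tau$ is $\nil$, and $\inj_1(v)\star\nil$ continues with $v\star\nil$. If $Y$ is co-inductive and $\pi\in B^I(\MAX)$, then $\proj_1::\pi$ lies in $\Prod(B^I(\MAX))\subseteq\MAX$.

If a triple $K$ realizes $R$, then taking $v=\hyp$ shows that $\start(K)$ is normalizable at every point. For such a pair, define $J_{K,R}$ to be $\{\nil\}$ except at the atoms $p\tau$, where it is
\[
\begin{array}{ll}
\{\nil\}\cup\{\iter(K)::\pi\mid\pi\in R(w,|K|\tau)\}&\text{($p$ inductive)},\\[2pt]
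\{\pi\in\MAX(w,p\tau)\mid\pack(K,v)\perp_{w'}\pi\rho\text{ for all }\rho:w\to w',\ v\in R^\perp(w',|K|\tau\rho)\}&\text{($p$ co-inductive)}.
\end{array}
\]
This is a candidate, by the emitting steps for $\IL$ and $\CIR$.

We now define a candidate $\Phi(I)$. It is $\{\nil\}$ except at atoms headed by a defined predicate $p$, where it agrees with the following. The subscript $p$ indicates restriction to atoms headed by $p$, with $\{\nil\}$ elsewhere.
\begin{center}
\begin{tabular}{ll}
recursive: & $\Sum(B^I(I))$;\\
positive inductive: & the greatest fixed point of $R\mapsto\Sum_p(B^I(R))$;\\
positive co-inductive: & the least fixed point of $R\mapsto\Prod_p(B^I(R))$;\\
parametric inductive: & the join of the $J_{K,R}$ such that $K$ realizes $R$ relative to $I$;\\
parametric co-inductive: & the meet of the $J_{K,R}$ such that $K$ realizes $R$ relative to $I$.
\end{tabular}
\end{center}
The two maps are monotone by Lemma~\ref{lm:local}. Induction corresponds to a greatest fixed point because candidates consist of stacks rather than values.

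\begin{lemma}\label{lm:fix}
There is a candidate $I$ with $\Phi(I)=I$.
\end{lemma}
\begin{proof}
We consider only candidates that are $\{\nil\}$ except at atoms headed by predicate symbols. For a $T$-atom $a$, let $I_a$ be the restriction of $I$ to the pairs $(w,A)$ with $A\gamma=a$, where $\gamma$ is the point of $w$. The $T$-atom $A\gamma$ is unchanged by morphisms. Hence the parts $I_a$ can be chosen independently, each in a complete lattice.

Write $I\le_aI'$ if $I_b\subseteq I'_b$ whenever $a\Rightarrow^+b$, and $I_b\supseteq I'_b$ whenever $a\Rightarrow^-b$. We claim that
\begin{equation}\label{e:mono}
I\le_aI'\quad\text{implies}\quad\Phi(I)_a\subseteq\Phi(I')_a.
\end{equation}
Let $p$ be the head of $a$, which we may assume is defined. Let $E$ be the set of pairs $(w,p\tau)$ with $a\Rightarrow^+(p\tau)\gamma$. This set is closed under morphisms. For a pair in $E$, we have $I\subseteq I'$ at the atoms it calls positively and $I\supseteq I'$ at those it calls negatively.
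\begin{itemize}
\item If $p$ is recursive, Lemma~\ref{lm:local} gives $B^I(I)\subseteq B^{I'}(I')$ at the bodies of all pairs in $E$, and \eqref{e:mono} follows.
\item If $p$ is positive, compute the two fixed points by transfinite iteration, from $\MAX$ or from $\MIN$. By induction, each iterate for $I$ is included on $E$ in the corresponding iterate for $I'$. The successor step is Lemma~\ref{lm:local} with $S=p$. It applies because the atoms in the positions of $X$ are called positively, and so belong to $E$.
\item If $p$ is parametric, then $E$ contains all pairs $(w,p\tau)$. Lemma~\ref{lm:local} with $R'=R$ gives $B^{I'}(R)^\perp\subseteq B^I(R)^\perp$ at every $(w,B\,|K|\,\tau)$. So for inductive $p$, a witness that realizes $R$ relative to $I$ does so relative to $I'$. For co-inductive $p$ the converse holds. Either way \eqref{e:mono} follows.
\end{itemize}
In particular, $\Phi(I)_a$ depends only on the $I_b$ with $b$ reachable from $a$.

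Now consider pairs $(U,I)$ such that $U$ is a set of $T$-atoms closed under calls, $I$ agrees with $\MIN$ outside $U$, and $\Phi(I)_b=I_b$ for $b\in U$. By Zorn's lemma there is a pair that is maximal under extension. Suppose $U$ omits some $T$-atom. Since $T$ is good, there is $a\notin U$ such that $a\gg b$ implies $b\in U$.

Let $W$ be the set of $T$-atoms outside $U$ that are reachable from $a$. Each of them is reached with only one sign. So the candidates that agree with $I$ outside $W$ form a complete lattice under $\le_a$. If $J\le_aJ'$, then $J\le_bJ'$ when $a\Rightarrow^+b$, and $J'\le_bJ$ when $a\Rightarrow^-b$. By \eqref{e:mono}, the map that replaces $J_b$ with $\Phi(J)_b$ for all $b\in W$ is therefore monotone. It has a fixed point $J$, and $(U\cup W,J)$ contradicts maximality.
\end{proof}

We fix such an $I$ and drop it from superscripts. On atoms headed by a recursive or positive inductive predicate, $I$ agrees with $\Sum(B(I))$. On those headed by a positive co-inductive predicate, it agrees with $\Prod(B(I))$. For positive predicates this uses Lemma~\ref{lm:local}, which shows that $B(R)(w,B\,p\,\tau)$ depends on $R$ only at atoms headed by $p$.

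\subsection{Cut elimination}

Let $\Pi$ be a pre-derivation of $\Sigma_0;\Gamma\vdash C$, let $\xi$ be an assignment, and let $\delta$ be a point of $\Sigma_0$. Annotate each formula occurrence $A$ of this sequent with a candidate $R_A$. A closure $c=\langle\Pi,\theta,\xi,e\rangle$ at a world $w$ with point $\gamma$ is \emph{admissible} if $\theta\gamma=\delta$ and $e(A)\in R_A^\perp(w,A\theta\xi)$ for all $A$ in $\Gamma$.

We call $\Pi$ \emph{valid at $\delta$} if $c\perp_w\pi$ for every world $w$, every admissible $c$ and every $\pi\in R_C(w,C\theta\xi)$. Admissibility is preserved by morphisms, so it is equivalent to ask that every admissible closure lie in $R_C^\perp$.

\begin{lemma}\label{lm:rules}
Let $\Pi$ end with $\mathit{init}$, $\Lf{\mathrm c}$, $\Lf{\mathrm w}$, $\mathit{cut}$, or one of the $\imp$, $+$, $\times$ rules on a formula $F$ not headed by a parameter. Annotate the conclusion and the premises so that:
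\begin{itemize}
\item corresponding side formulas have the same candidate, as do the two copies of the formula in $\mathit{init}$ or $\mathit{cut}$ and the three copies in $\Lf{\mathrm c}$;
\item the candidate of $F$ agrees at all $F\theta\xi$ with $\Imp(R_1,R_2)$, $\Sum(R_1,R_2)$ or $\Prod(R_1,R_2)$, as appropriate, where $R_i$ annotates the $i$-th side or components of $F$ in the premises.
\end{itemize}
If the premises are valid at all points above $\delta$, then $\Pi$ is valid at $\delta$.
\end{lemma}
\begin{proof}
Let $c$ be admissible and $\pi\in R_C$. For $\mathit{init}$, $\Lf{\mathrm c}$, $\Lf{\mathrm w}$ and $\mathit{cut}$, the administrative step gives the result directly.

For $\Lf\imp$ we have $c_1\in R_1^\perp$. The definition of $\Imp$ then gives $e(F)\cdot\app(c_1)\in R_2^\perp$, so the closure to which $c$ steps is admissible for the second premise. The rule $\Lf\times$ is treated in the same way, with $e(F)\cdot\proj_i\in R_i^\perp$. For $\Rt+$ we have $c_1\in R_i^\perp$, and $\inj_i(c_1)\perp_w\pi$ by the definition of $\Sum$.

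For $\Rt\imp$ and $\Rt\times$, suppose first that $\pi\ne\nil$. Then \eqref{e:imp} or \eqref{e:prod} leads to an admissible closure of a premise, against a stack in that premise's candidate. In \eqref{e:prod} the point of this closure is $\theta'\gamma$, which is above $\delta$ because $\theta=\rho\theta'$. If $\pi=\nil$, then each successor, at each point above $\gamma$, is a state of the kind just treated, at another world.

For $\Lf+$ it suffices to show that $\match(c)::\pi$ lies in $\Sum(R_1,R_2)$, since $e(F)\in\Sum(R_1,R_2)^\perp$. The assumptions on $c$ and $\pi$ are preserved by morphisms. So it is enough to check, for arbitrary $w$, $c$ and $\pi$, that
\[
\inj_i(v)\perp_w\match(c)::\pi\quad\text{for }v\in R_i^\perp,
\qquad\text{and}\qquad
\hyp\perp_w\match(c)::\pi .
\]
The first holds because \eqref{e:sum} leads to an admissible closure of a premise. The successors of the second state are of the first kind.
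\end{proof}

\begin{lemma}\label{lm:ind}
Let the triple $K$ for $p$ realize $R$. On atoms headed by $p$ we have $J_{K,R}\subseteq I$ if $p$ is inductive, and $I\subseteq J_{K,R}$ if $p$ is co-inductive.
\end{lemma}
\begin{proof}
For parametric $p$ this is the definition of $\Phi$. Let $p$ be positive, $K=(S,\Psi,\xi)$ and $J=J_{K,R}$. In the pre-derivation $M$ that defines $\map_K$, annotate $F[p/X]$ with $\sem F_{X\mapsto J}$ and $F[S/X]$ with $\sem F_{X\mapsto R}$.

We claim that $M$ is valid for $\xi$ at every point. By Lemma~\ref{lm:rules} we need only consider the subtrees for $F=X\tau$. In the inductive case, an admissible closure against $\pi\in R$ steps silently to $v\star\iter(K)::\pi$ with $v\in J^\perp$, and $\iter(K)::\pi\in J$. In the co-inductive case, an admissible closure against $\pi\in J$ steps to $\pack(K,c_1)\star\pi$ with $c_1\in R^\perp$. Both states are normalizable, which proves the claim.

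Suppose $p$ is inductive. By the claim, $\map_K$ sends $B(J)^\perp$ into $B(R)^\perp$, and $K$ sends the latter into $R^\perp$. So \eqref{e:mu} gives $\inj_1(v)\perp\iter(K)::\pi$ at every world, for $v\in B(J)^\perp$ and $\pi\in R$. Hence $J\subseteq\Sum_p(B(J))$, and $J$ is below the greatest fixed point.

Suppose $p$ is co-inductive. Then $K$ sends $R^\perp$ into $B(R)^\perp$, and $\map_K$ sends the latter into $B(J)^\perp$. So \eqref{e:nu} gives $\pack(K,v)\perp\proj_1::\pi$ at every world, for $v\in R^\perp$ and $\pi\in B(J)$. Hence $\Prod_p(B(J))\subseteq J$, and $J$ is above the least fixed point.
\end{proof}

\begin{lemma}\label{lm:main}
Let $\Pi$ be a $T$-derivation and $\delta$ a point of its signature. Suppose that $\xi(X)$ realizes $\Omega(X)$ for every parameter $X$. Annotate each formula $A$ with $\sem A_\Omega$. Then $\Pi$ is valid for $\xi$ at $\delta$.
\end{lemma}
\begin{proof}
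Pass from $(\Pi,\delta)$ to a premise together with a point above $\delta$. This cannot be repeated forever, because $\Pi$ is a $T$-derivation. We use induction along this relation, for all $\xi$ and $\Omega$ at once. Lemma~\ref{lm:rules} covers all rules but the following. Let $c$ be admissible and let $\pi$ lie in the candidate of the succedent.

\paragraph{$\Rt+$ and $\Lf\times$ on $X\tau$.} Put $R=\Omega(X)$. For $\Rt+$, the induction hypothesis gives $c_1\in B(R)^\perp$, and so $\xi(X)(\tau\theta,c_1)\in R^\perp$. For $\Lf\times$, we have $e(F)\in R^\perp$, and so $\xi(X)(\tau\theta,e(F))\in B(R)^\perp$. The induction hypothesis then applies to the premise.

\paragraph{$\IL$ and $\CIR$.} The premise $\Psi$ for the step sequent is unlinked, so it is valid at every point. This says precisely that $K=(S,\Psi,\xi)$ realizes $R=\sem S_\Omega$. For $\IL$, Lemma~\ref{lm:ind} gives $e(F)\cdot\iter(K)\in R^\perp$, and the induction hypothesis applies to the other premise. For $\CIR$, we have $c_1\in R^\perp$, and $\pi\in J_{K,R}$ by Lemma~\ref{lm:ind}. Hence $\pack(K,c_1)\perp_w\pi$.

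\paragraph{$\IR$.} Let $K$ be any witness for $p$ that realizes a candidate $R$. The parameter $X$ does not occur in the conclusion, so the induction hypothesis for $\xi[X\mapsto K]$ and $\Omega[X\mapsto R]$ gives $c^K\in B(R)^\perp$. If $\pi=\nil$, the successor is $c^Y\star\nil$, and we take $K=Y$ and $R=\MAX$. Otherwise $\pi=\iter(K)::\pi'$, with $\pi'\in R$ for some $R$ realized by $K$. Then \eqref{e:ir} leads to a member of $R^\perp$ against $\pi'$.

\paragraph{$\CIL$.} As in the previous case, if $K$ realizes $R$ and $u\in B(R)^\perp$, then $c^K[u]\perp_w\pi$. Taking $K=Y$, $R=\MAX$ and $u=\hyp$ shows that $\hyp\perp_w\match(c)::\pi$. Taking $u=K(\tau\theta,v)$ with $v\in R^\perp$ shows, by \eqref{e:cil}, that $\pack(K,v)\perp_w\match(c)::\pi$. The same holds after any morphism. So $\match(c)::\pi\in I$, and we conclude from $e(F)\in I^\perp$.
\end{proof}

\begin{thm}\label{thm:main}
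Let $\D$ be a definition.
\begin{enumerate}
\item If $\D$ is stable, then every derivable sequent has a cut-free derivation.
\item If $\D$ is ground order-consistent and every type has a ground term, then every sequent with a derivation by descent has a cut-free derivation by descent.
\item If $\D$ is ground order-consistent, then $\emptyset;\cdot\vdash\bot$ has no derivation by descent, and in particular no derivation.
\end{enumerate}
\end{thm}
\begin{proof}
Given a pre-derivation $\Pi$, let $q$ be the state $\langle\Pi,\id,\id,e\rangle\star\nil$ over the context of its end sequent, where $e$ gives every formula the value $\hyp$. Apply Lemma~\ref{lm:main} with $\Omega$ constantly $\MAX$. We obtain:
\begin{center}
$(*)$\quad if $T$ is good and $\Pi$ is a $T$-derivation, then no infinite run from $q$ has a solution in $T$.
\end{center}

(1) A derivation is a $T$-derivation for every $T$. By Lemma~\ref{lm:tower} and $(*)$, there is no infinite run from $q$. The emitted inferences therefore form a cut-free derivation of the end sequent.

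(2) Take $T=T_0$. Suppose a run from $q$ is eventually silent forever. Choose a ground substitution for its final signature and compose it backwards along the links, choosing a new one at each unlinked step. This is a ground solution, contradicting $(*)$. So every state reached from $q$ eventually emits, and the emitted inferences form a cut-free pre-derivation. An infinite branch of it comes from an infinite run, and a ground solution of the branch would give one of the run.

(3) The empty signature has a point in $T_0$, so by $(*)$ the silent steps from $q$ terminate. An inference other than cut is then emitted with conclusion $\cdot\vdash\bot$. There is no such inference.
\end{proof}

Every emitted formula is obtained from formulas of $\Pi$ and $\D$ by taking subformulas, substituting terms, and replacing predicate variables by invariants, parameters or predicate symbols. The procedure therefore stays within $\Linc$, and within $\mathcal G$. So part (1) contains the cut elimination theorems of~\cite{TM} and~\cite{GMN}.

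\section{Failure of cut elimination for unstable definitions}\label{sec:fail}

Call a formula \emph{existential} if it is built from $\top$, $\bot$, $\land$, $\lor$, $\exists$, guards, and recursive predicates whose clauses are built in the same way. The \emph{evident} formulas form the least class that contains $\top$, the conjunction of any two evident formulas, and every sum with an evident component. This class is closed under substitution.

\begin{lemma}\label{lm:acc}
Let $r(x,y)$ be existential, with no other variables and no nominal constants. Let $\acc$ be the recursive predicate
\[
\acc\,x\triangleq\forall y.\ r(x,y)\imp\acc\,y .
\]
Suppose there are terms $u_n$ and substitutions $\theta_n$, without nominal constants, such that $r(u_n\theta_n,u_{n+1})$ is evident for all $n$. Then $\emptyset;\cdot\vdash\forall x.\acc\,x$ has no cut-free derivation.
\end{lemma}
\begin{proof}
Call the following formulas \emph{bad}: $\forall x.\acc\,x$ over the empty signature and, for each $n$,
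\[
\acc\,u_n,\qquad\forall y.\ r(u_n,y)\imp\acc\,y,\qquad r(u_n\theta_n,u_{n+1})\imp\acc\,u_{n+1}.
\]
Call $\Gamma\vdash C$ bad if all members of $\Gamma$ are existential and, for some $\sigma$, all members of $\Gamma\sigma$ are evident and $C\sigma$ is bad. The end sequent is bad. We show that every cut-free inference with a bad conclusion has a bad premise, so that a cut-free pre-derivation must have an infinite branch.

The rule $\mathit{init}$ does not apply, since $C$ is not existential. For $\Lf{\mathrm c}$, $\Lf{\mathrm w}$, $\Lf\times$, $\Rt+$ and $\Rt\imp$, keep $\sigma$. For $\Lf+$ on $F$, apply Lemma~\ref{lm:comp}(b) to an evident component of $F\sigma$. For $\Rt\times$, some instance $C\sigma\theta$ has a bad component, where $\theta$ is an inclusion of signatures or some $\theta_n$. Apply Lemma~\ref{lm:comp}(b) to that component. No other rule applies.
\end{proof}

\subsection{Ground stratification}

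Take one base type with constants $z$ and $s$, and the usual inductive predicate $\nat$. Add the recursive clauses
\[
\begin{array}{ll}
r\,(s\,x)\,x\triangleq\top, & \acc\,x\triangleq\forall y.\ r\,x\,y\imp\acc\,y,\\
q\,(s\,x)\,x\,n\triangleq p\,x\,n, & p\,x\,z\triangleq H(x)\imp\acc\,x,\\
& p\,x\,(s\,n)\triangleq\forall y.\ r\,x\,y\imp q\,x\,y\,n,
\end{array}
\]
where $H(x)$ abbreviates $\forall y\forall n.\ r\,x\,y\imp\nat\,n\imp q\,x\,y\,n$.

\begin{thm}\label{thm:counter}
This definition is ground stratified. The sequent $\vdash\forall x.\acc\,x$ is derivable, but has no cut-free derivation. The same holds in the logics of~\cite{Tiu,GN25,Gue}.
\end{thm}
\begin{proof}
Let $|u|$ be the number of occurrences of $s$ in a ground term $u$. Give level $0$ to $r$ and $\nat$, level $1$ to $\acc$, level $2|u|+2$ to $q\,u\,v\,n$, and level $2|u|+3$ to $p\,u\,n$. This is a ground stratification, also in the sense of the cited papers.

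Under the hypothesis $r\,x\,y$, case analysis shows that $q\,x\,y\,n$ and $p\,y\,n$ are equivalent. So the following equivalences are derivable:
\begin{gather*}
H(x)\leftrightarrow\forall y\forall n.\ r\,x\,y\imp\nat\,n\imp p\,y\,n,\\
p\,x\,z\leftrightarrow(H(x)\imp\acc\,x),\qquad
p\,x\,(s\,n)\leftrightarrow\forall y.\ r\,x\,y\imp p\,y\,n .
\end{gather*}
We now reason inside the logic. Assume $H(x)$ and $r\,x\,y$. If $r\,y\,y'$ and $\nat\,n$, then $\nat\,(s\,n)$, so $p\,y\,(s\,n)$, so $p\,y'\,n$. Thus $H(y)$. We also have $p\,y\,z$, and hence $\acc\,y$. This proves $\forall x.\ H(x)\imp\acc\,x$, which is $\forall x.\,p\,x\,z$.

Induction with the invariant $\lambda n.\forall x.\,p\,x\,n$ now gives $\forall n.\ \nat\,n\imp\forall x.\,p\,x\,n$. So $H(x)$ holds for all $x$, and therefore so does $\acc\,x$.

There is no cut-free derivation, by Lemma~\ref{lm:acc} with $u_n=x$ and $\theta_n=[s\,x/x]$.

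The derivation above uses only unfolding, case analysis and induction on $\nat$, all of which the cited logics have. The proof of Lemma~\ref{lm:acc} also applies to their rules. If $(r\,u\,v)\sigma$ matches the head of the clause for $r$, then their left rule for $r$ has a premise for $\sigma$, and that premise is bad.
\end{proof}

The sequent does have a cut-free derivation by descent, as Theorem~\ref{thm:main}(2) requires. Unfolding $\acc\,x$ and analysing $r\,x\,y$ leads back to $\vdash\acc\,y$, with $x:=s\,y$.

\subsection{Stability is necessary}

A \emph{call pattern} $P$ consists of two finite sets $P^+$ and $P^-$ of pairs of terms of one type $\alpha$, without nominal constants. It defines a signed graph on terms: $u\succ^\eps u'$ if $u=t\sigma$ and $u'=t'\sigma$ for some $(t,t')\in P^\eps$ and some $\sigma$. The pattern is \emph{stable} if this graph has no infinite sequence $u_n\theta_n\gg u_{n+1}$.

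A definition \emph{follows} $P$ if its predicates divide into \emph{base} and \emph{top} predicates such that:
\begin{itemize}
\item the base clauses mention only base predicates and form a stable definition;
\item the top predicates are recursive and have a first argument of type $\alpha$;
\item whenever a top atom with first argument $u$ calls one with first argument $u'$, with sign $\eps$, we have $u\succ^\eps u'$.
\end{itemize}

\begin{thm}\label{thm:exact}
Cut elimination holds for every definition that follows $P$ if and only if $P$ is stable. If $P$ is not stable, there is a counterexample whose end sequent mentions only base predicates.
\end{thm}
\begin{proof}
Suppose $P$ is stable, and consider a sequence $A_n\theta_n\gg A_{n+1}$ for a definition that follows $P$. Base atoms call only base atoms. So the sequence either eventually consists of base atoms, or involves only top atoms and projects to a sequence for $P$. In both cases it is finite, and Theorem~\ref{thm:main}(1) applies.

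Now suppose that $u_n\theta_n\gg u_{n+1}$ for all $n$. Replacing each nominal constant by a variable reserved for its type preserves paths and instances. So we may assume that no nominal constants are involved.

\paragraph{Numerals.} For a base type $\iota$, let $\bar k=\lambda f\,w.f^k w$, of type $(\iota\to\iota)\to\iota\to\iota$, and let $m^\sharp=\lambda f\,w.f\,(m\,f\,w)$. Put
\[
\num(n):=[\lambda f\,w.\,n\,f\,(f\,w)=n^\sharp]\top .
\]
The terms for which this guard holds are exactly the $\bar k$. Indeed, write such a term in long normal form as $\lambda f\,w.f^k t$, with $t$ not headed by $f$. Then $t[f\,w/w]=f\,t$, and comparing heads gives $t=w$.

Consequently, by $\Lf+$ and closure under substitution, a sequent with a hypothesis $\num(n)$ is derivable if its instances with $n:=\bar k$ are derivable for all $k$. Note also that $\bar0=m^\sharp$ has no solution, and that $\overline{k+1}=m^\sharp$ forces $m=\bar k$.

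\paragraph{The definition.} Put
\[
\textstyle\langle x\succ^\eps x'\rangle F:=\bigvee_{(t,t')\in P^\eps}\exists\vec z.\,[x=t][x'=t']F,
\]
where $\vec z$ lists the variables of the pair, renamed apart. This is provably equivalent to $(\langle x\succ^\eps x'\rangle\top)\land F$. The base predicates are $\acc$ and two recursive predicates $r^\pm$, which express the existence of a path of given sign and length:
\[
r^\eps\,x\,y\,n\triangleq E^\eps\lor\exists m.[n=m^\sharp]\,\exists x'.\big(\langle x\succ^+x'\rangle\,r^\eps\,x'\,y\,m\ \lor\ \langle x\succ^-x'\rangle\,r^{-\eps}\,x'\,y\,m\big).
\]
Here $E^+$ is $[n=\bar0][x=y]\top$ and $E^-$ is $\bot$. The predicate $\acc$ is defined as in Lemma~\ref{lm:acc}, from
\[
r(x,y):=(\exists n.\ \num(n)\land r^+\,x\,y\,n)\land(\exists n.\ \num(n)\land r^-\,x\,y\,n).
\]
The base definition is stable, since its only negative calls go from $\acc$ to $r^\pm$. Each $r(u_n\theta_n,u_{n+1})$ is evident. So $\vdash\forall x.\acc\,x$ has no cut-free derivation, by Lemma~\ref{lm:acc}.

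Write $\neg_yF$ for $F\imp\acc\,y$, and introduce the abbreviations
\begin{align*}
D^\eps(x,y,n)&:=\exists m.[n=m^\sharp]\,\exists x'.\big(\langle x\succ^+x'\rangle(r^\eps\,x'\,y\,m\land p^\eps\,x'\,y\,m)\\
&\hspace{9em}\lor\ \langle x\succ^-x'\rangle(r^{-\eps}\,x'\,y\,m\land\neg_y\,p^{-\eps}\,x'\,y\,m)\big),\\
H(x)&:=\forall y\forall n.\ r(x,y)\imp\num(n)\imp r^-\,x\,y\,n\imp D^-(x,y,n).
\end{align*}
The top predicates are
\[
p^+\,x\,y\,n\triangleq\big([n=\bar0]\,\neg_y\neg_yH(x)\big)\lor D^+(x,y,n),\qquad
p^-\,x\,y\,n\triangleq D^-(x,y,n).
\]
All occurrences of the formulas $D^\pm$ in these bodies are positive, so the definition follows $P$.

\paragraph{The derivation.} Let $W^-(y)$ be $\neg_yH(y)$ and let $W^+(y)$ be $\neg_y\neg_yH(y)$. For both signs, $\neg_yW^{-\eps}(y)$ is intuitionistically equivalent to $W^\eps(y)$. We claim that
\[
r^\eps\,x\,y\,\bar k\ \vdash\ p^\eps\,x\,y\,\bar k\leftrightarrow W^\eps(y)
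\]
is derivable for every $k$. For $k=0$, the hypothesis is absurd when $\eps$ is negative. When $\eps$ is positive it gives $x=y$, and the claim follows by unfolding. For $k+1$, the induction hypothesis makes $D^\eps(x,y,\overline{k+1})$ equivalent to $r^\eps\,x\,y\,\overline{k+1}\land W^\eps(y)$, which proves the claim.

Thus $\num(n),\,r^-\,x\,y\,n\vdash D^-(x,y,n)\leftrightarrow W^-(y)$. Since $r(x,y)$ provides such an $n$, we obtain
\begin{equation}\label{e:lob}
H(x)\leftrightarrow\forall y.\ r(x,y)\imp H(y)\imp\acc\,y .
\end{equation}
Next, induction on $k$ gives $r^\eps\,x\,y\,\bar k,\ r^+\,y\,y'\,\bar l\vdash r^\eps\,x\,y'\,\overline{k+l}$. So $r$ is provably transitive.

Assume $H(x)$ and $r(x,y)$. Then $H(y)$ holds by transitivity and \eqref{e:lob}, and $\acc\,y$ follows by \eqref{e:lob} again. This proves $\forall x.\ H(x)\imp\acc\,x$. Now \eqref{e:lob} gives $H(x)$ for every $x$, and hence $\forall x.\acc\,x$.
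\end{proof}

For example, the pattern of $\ev$, with $P^-=\{(s\,x,x)\}$ and $P^+=\emptyset$, is stable. The pattern of a logical relation has $P^-=\{(\arr\,a\,b,\,a)\}$ and $P^+=\{(\arr\,a\,b,\,b)\}$. It is not stable, because $\arr\,a\,a\gg a$. The counterexample constructed for it is ground stratified: give level $0$ to $r^\pm$, level $1$ to $\acc$, and to a top atom the size of its first argument plus two.

\section{Related work and conclusions}\label{sec:rel}

The parametric rules, and their interpretation by quantification over candidates, are those of Tiu and Momigliano~\cite{TM}, who adapt Girard's method~\cite{Girard}. The treatment of nominal constants comes from~\cite{GMN}. Interpreting positive predicates by fixed points of candidates, with a functorial map in the reduction, follows Baelde~\cite{Baelde} and Baelde and Nadathur~\cite{BN}. The machine and the use of orthogonality are in the style of Krivine~\cite{Krivine}. The idea of controlling an open derivation through its ground instances is Tiu's~\cite{Tiu}, and towers generalize it. The last part of the proof of Lemma~\ref{lm:fix} is the argument for order-consistent logic programs~\cite{Sato,Fages}, carried out in lattices of candidates. Theorem~\ref{thm:exact} is an analogue, for definitions with arguments, of Mendler's characterization of the recursive type equations that admit normalization~\cite{Mendler}.

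Baelde and Nadathur~\cite{BN} prove strong normalization for a natural deduction system with fixed points and recursive definitions given by rewriting. This does not conflict with Theorem~\ref{thm:counter}. Their equality elimination suspends substitutions by means of a built-in cut, so their normal proofs need not correspond to cut-free derivations. An induction rule for ground stratified inductive definitions is proposed in~\cite{GN26}. Our positive predicates also allow such definitions, since $B$ may mention $p$ itself, but we do not claim that the two rules coincide. Van den Eede and Denecker~\cite{VD} study non-monotone definitions in a different sequent calculus, and obtain cut elimination for positive definitions and a restriction on cuts for stratified ones.

The derivations in Section~\ref{sec:fail} have the shape of the proof of L\"ob's theorem. Related arguments exclude descending hierarchies of truth predicates~\cite{Visser}, and Enayat and Pakhomov~\cite{EP} use one to derive induction from compositional axioms for truth. Derivations by descent resemble the infinite proofs of Brotherston and Simpson~\cite{BS}, except that the descent is on terms rather than on unfoldings of inductive predicates.

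Three limitations should be noted. As in~\cite{TM}, we prove termination of one reduction strategy and not strong normalization. Theorem~\ref{thm:exact} characterizes call patterns, so an individual unstable definition may still admit cut elimination. Finally, Theorem~\ref{thm:counter} uses induction, while Theorem~\ref{thm:exact} uses the infinitely branching equality rule at a higher type. We do not know whether ground stratification gives cut elimination when all terms are first-order and there is no induction rule at all.

\end{document}
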